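\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\Al}{\mathfrak A_{\mathrm{loc}}}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathfrak F}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{A Quantum Spin Chain without Markovian Dynamics}
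\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dissipative extensions of the derivation $\delta=i\sum_k[H_k,\cdot\,]$ of a quantum spin chain with nearest-neighbour interaction. We construct a chain for which no extension of $\delta$ generates a semigroup of positive maps, either on the UHF algebra or on the hyperfinite $\mathrm{II}_1$ factor. The existence problem for quantum dynamical semigroups therefore has a negative answer in both settings. More precisely, $\delta$ extends to the generator of a contraction semigroup on the noncommutative $L^p$-space of the trace, $1\le p\le\infty$, if and only if $p=2$. It follows that no dissipative boundary conditions make the finite volume dynamics converge.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the question of whether the Heisenberg equation of an infinite quantum spin system can always be solved by a semigroup, if arbitrary dissipative boundary conditions at infinity are allowed. We show that it cannot. Our example is a chain with nearest-neighbour interaction, and it excludes all contraction semigroups, whether or not they are completely positive or preserve the trace. The dimensions of its spins and its coupling constants are unbounded.

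\subsection{Unbounded derivations and the existence of dynamics}
A spin chain is described by the UHF algebra $\A=\bigotimes_{k\geq1}M_{d_k}$. A nearest-neighbour interaction is a sequence of selfadjoint elements $H_k\in M_{d_k}\otimes M_{d_{k+1}}$. On the algebra $\Al$ of local observables it defines the $*$-derivation
\begin{equation}\label{eq:delta}
\delta(x)=i\sum_{k}[H_k,x].
\end{equation}
If the $H_k$ are uniformly bounded, the closure of $\delta$ generates a group of automorphisms \cite[Section 6.2]{BR}. Matsui \cite{Matsui} obtained generation results for local dissipative generators. Without such bounds, signals can reach infinity in finite time, and one has to look for \emph{extensions} of $\delta$ that are generators. For the history of this problem we refer to \cite{BR,SakaiBook}.

Generator extensions have been found in several situations. Sakai \cite{Sakai75} treated commuting interactions, and J\o rgensen \cite{Jorg82} treated derivations satisfying a weak commutativity condition. For quasi-free derivations, semigroups of endomorphisms were constructed in \cite{Jorg82}. Price \cite{Price} classified the generator extensions of a quasi-free derivation with deficiency indices $(1,1)$ and found that all of them are quasi-free.

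\subsection{The existence problem for dissipative dynamics}
A symmetric operator on a Hilbert space need not have a selfadjoint extension. However, Phillips \cite{Phillips} proved that every densely defined dissipative operator on a Hilbert space extends to the generator of a contraction semigroup. Thus no obstruction remains once irreversible evolutions are admitted. In general Banach spaces this is false \cite{LP}, unless the space is enlarged \cite{Banach}.

The corresponding question for quantum systems is formulated by J\o rgensen in \cite[Section I]{Jorg04}, with the derivations of spin systems as the main example: can every completely dissipative map be extended to the generator of a quantum dynamical semigroup? An affirmative answer is stated there for semigroups on the bidual $\A^{**}$. As we explain in Remark \ref{rem:bidual}, that statement fails already for independent spins in a constant magnetic field, because the bidual is too large for the dynamics to be continuous on it. The question therefore has to be asked on $\A$ itself, or on the von Neumann algebra of an invariant state. Every derivation \eqref{eq:delta} leaves the trace $\tau$ invariant, and the associated von Neumann algebra is the hyperfinite $\mathrm{II}_1$ factor $R$.

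The factor $R$ is a favourable setting for a positive answer. It is injective, its completely positive contractions have weak$^*$ limit points, and no norm continuity or quasi-locality is required of the evolution. Moreover, Phillips' theorem always gives a contraction semigroup on $L^2(R,\tau)$. Our main result (Theorem \ref{thm:main}) shows that the answer is nevertheless negative on $\A$ and on $R$, and that $L^2$ is the only space in the scale $L^p(R,\tau)$ on which Phillips' theorem holds. The case of automorphism groups is included.

\subsection{Our approach}
We first show that for $p>2$ every contraction semigroup extending $\delta$ has a module property over $\Al$ (Proposition \ref{prop:module}). Informally, a boundary condition at infinity cannot depend on the state of any single spin.

We then consider fermions hopping on a half-line, with a one-particle Hamiltonian that is controlled by two sequences $\xi$ and $\eta$ of conserved spins. The spins $\xi$ determine a Jacobi matrix with deficiency indices $(1,1)$. Its potential is made of dimers, as in \cite{DWP}, and is chosen such that no boundary condition at infinity is both measurable in $\xi$ and unaffected by each single $\xi_m$ (Lemma \ref{lem:noline}). This kind of tail obstruction goes back to Tsirelson \cite{Tsirelson}.

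The main difficulty is that an extension might not be quasi-free, in which case it would not define a one-particle boundary condition at all. This is where the spins $\eta$ are used. The fermions come in infinitely many flavours, and $\eta$ switches flavour rotations on and off along the half-line. Together with the module property, this forces every extension to commute with a large group of rotations (Lemmas \ref{lem:sym} and \ref{lem:fibre}). Such a semigroup has to preserve the one-particle space (Lemma \ref{lem:onep}).

\section{Some definitions and known facts}
Inner products are linear in the second argument, and $\N=\{1,2,\dots\}$. We write $L^p=L^p(R,\tau)$, with $\|x\|_p=\tau(|x|^p)^{1/p}$ and $L^\infty=R$. The letter $X$ denotes one of the spaces $L^p$, $1\le p\le\infty$, or $\A$. In formulas involving $p$, the space $\A$ counts as $p=\infty$.

\begin{definition}
For $X\neq R$, a \emph{contraction semigroup on $X$} is a strongly continuous semigroup $(T_t)_{t\ge0}$ of linear contractions. For $X=R$, it is a weak$^*$ continuous semigroup of normal contractions, that is, the adjoint of a contraction semigroup on $L^1$. Its generator is then taken in the weak$^*$ sense. We say that $(T_t)$ \emph{extends} $\delta$ if its generator $\LL$ satisfies $\Al\subset\D(\LL)$ and $\LL x=\delta(x)$ for $x\in\Al$.
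\end{definition}

On $\B_n=M_{d_1}\otimes\dots\otimes M_{d_n}$ we have $\delta=i[K_n,\cdot\,]$, where $K_n=H_1+\dots+H_n$. The bounded operator $i[K_n,\cdot\,]$ generates a group of isometries of $X$. Hence $\pm\delta$ are dissipative on every $X$ and completely dissipative on $\A$. By the Trotter product formula \cite{EN}, if $\LL$ generates a contraction semigroup on $X$, then so does $\LL-i[K_n,\cdot\,]$. For $X=R$, perturbation formulas of this kind are applied on the predual.

We need the fact that dissipative extensions of a skew-symmetric operator are restrictions of its maximal operator. It goes back to \cite{Phillips,CP} and is the case $V=0$ of \cite[Lemma 6.2 and Theorem 6.3]{Fischbacher}.

\begin{lemma}\label{lem:proper}
Let $S$ be a densely defined symmetric operator in a Hilbert space. If $B\supset iS$ and $\Real\langle y,By\rangle\le0$ for all $y\in\D(B)$, then $B\subset iS^*$.
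\end{lemma}
\begin{proof}
For $y\in\D(B)$, $f\in\D(S)$ and $s\in\C$ we have
\[
0\ge\Real\langle y+sf,B(y+sf)\rangle=\Real\langle y,By\rangle+\Real\big(s(\langle y,iSf\rangle+\langle By,f\rangle)\big).
\]
As $s$ is arbitrary, its coefficient vanishes. This means $y\in\D(S^*)$ and $By=iS^*y$.
\end{proof}

Finally, we recall some facts on fermions \cite[Section 5.2]{BR}. Let $\h$ be a Hilbert space with a countably infinite orthonormal basis $(e_\alpha)$. Let $\F$ be the CAR algebra over $\h$, and let $\mathcal M$ be the von Neumann algebra of its trace. The creation operator $a^*(f)$ is linear in $f$. We put $a(f)=a^*(f)^*$ and $a_\alpha=a(e_\alpha)$. Since $a(f)a^*(f)$ is $\|f\|^2$ times a projection of trace $1/2$,
\begin{equation}\label{eq:norm}
\|a^*(f)\|_p=2^{-1/p}\|f\|.
\end{equation}
The elements $a_\alpha^*+a_\alpha$ and $i(a_\alpha^*-a_\alpha)$ are anticommuting selfadjoint unitaries. Their ordered products $\gamma_S$, indexed by finite sets $S$ of these generators, form an orthonormal basis of $L^2(\mathcal M)$.

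A unitary $u$ on $\h$ defines a trace preserving automorphism $\theta_u$ by $\theta_u(a^*(f))=a^*(uf)$. If $u-1$ has finitely many non-zero matrix entries, then $\theta_u=\Ad\Gamma(u)$ for a unitary $\Gamma(u)$ which is a polynomial in the $a_\alpha,a_\alpha^*$. If $b$ has finitely many non-zero entries, we put $d\Gamma(b)=\sum b_{\alpha\beta}a_\alpha^*a_\beta$. Then
\[
[d\Gamma(b),a^*(f)]=a^*(bf),\qquad \Gamma(u)^*d\Gamma(b)\Gamma(u)=d\Gamma(u^*bu),\qquad \|d\Gamma(b)\|\le\|b\|_{\mathrm{tr}},
\]
where $\|\cdot\|_{\mathrm{tr}}$ is the trace norm.

\section{The module property}
In this section, $\delta$ is any derivation of the form \eqref{eq:delta}, and all $d_k\ge2$. The first lemma is a variant of the bimodule property of norm one projections. It is the place where $p\ne2$ is used.

\begin{lemma}\label{lem:bimod}
Let $X=\A$ or $X=L^p$ with $2<p\le\infty$. Let $S$ be a linear contraction on $X$ which fixes every element of $\B_n$. Then $S(axb)=aS(x)b$ for all $a,b\in\B_n$ and $x\in X$.
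\end{lemma}
\begin{proof}
Write $\B_n=M_d$ and $X=M_d\otimes X'$, where $X'$ consists of the elements of $X$ commuting with $\B_n$. Let $u,v\in\C^d$ be unit vectors, and put $x=|u\rangle\langle v|\otimes x'$ and $y=Sx$. Choose a partial isometry $r\in\B_n$ with
\[
rr^*=e:=1-|u\rangle\langle u|,\qquad r^*r=e':=1-|v\rangle\langle v|.
\]
The left supports of $r$ and $x$ are orthogonal, and so are their right supports. For real $s$ we thus have $\|r+sx\|_p^p=\tau(e)+|s|^p\|x\|_p^p$ if $p<\infty$. If $p=\infty$, then $\|r+sx\|=1$ for small $s$. Since $p>2$ and $Sr=r$, in both cases
\[
\|r+sy\|_p\le\tau(e)^{1/p}\big(1+o(s^2)\big)\qquad(s\to0).
\]
By H\"older's inequality,
\[
\|r+s\,ey\|_2=\|e(r+sy)\|_2\le\tau(e)^{1/2-1/p}\|r+sy\|_p .
\]
We square this and average over $\pm s$ to get $\tau(e)+s^2\|ey\|_2^2\le\tau(e)+o(s^2)$. Hence $ey=0$. In the same way, $ye'=0$.

It follows that $S(|u\rangle\langle v|\otimes x')=|u\rangle\langle v|\otimes S_{u,v}x'$ for all non-zero $u,v$, with linear maps $S_{u,v}$ on $X'$. Applying this to $u$, $u'$ and $u+u'$ for linearly independent $u,u'$ shows that $S_{u,v}$ does not depend on $u$. Likewise, it does not depend on $v$. So $S=\mathrm{id}\otimes S'$, which is the claim.
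\end{proof}

\begin{proposition}\label{prop:module}
Let $X=\A$ or $X=L^p$ with $2<p\le\infty$. Let $(T_t)$ be a contraction semigroup on $X$ which extends $\delta$, with generator $\LL$.
\begin{enumerate}
\item[i)] If $a\in\Al$ and $\delta(a)=0$, then $T_t$ commutes with left and right multiplication by $a$.
\item[ii)] If $U\in\Al$ is unitary, then $\Ad U$ maps $\D(\LL)$ onto itself, and
\[
\|T_t\circ\Ad U-\Ad U\circ T_t\|\le2t\|\delta(U)\|.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The operator $\LL-i[K_n,\cdot\,]$ generates a contraction semigroup and vanishes on $\B_n$. This semigroup fixes $\B_n$, so by Lemma \ref{lem:bimod} it commutes with left and right multiplication by $\B_n$. The same then holds for its generator. As $n$ is arbitrary, we find for $a,b\in\Al$ and $x\in\D(\LL)$ that $axb\in\D(\LL)$ and
\[
\LL(axb)=a\,\LL(x)\,b+\delta(a)xb+ax\delta(b).
\]
This gives i). It also shows that $\Ad U^*\circ\LL\circ\Ad U$ has domain $\D(\LL)$ and differs from $\LL$ by a bounded operator of norm at most $2\|\delta(U)\|$. Both operators generate contraction semigroups, so ii) follows from Duhamel's formula.
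\end{proof}

The exponents $p<2$ are handled by duality with respect to the pairing $\tau(xy)$.

\begin{lemma}\label{lem:dual}
Let $1\le p<2$ and $1/p+1/q=1$. If a contraction semigroup on $L^p$ extends $\delta$, then the transposed semigroup on $L^q$ extends $-\delta$.
\end{lemma}
\begin{proof}
Let $\LL$ be the generator, and let $(S_t)$ be generated by $\LL-i[K_n,\cdot\,]$. The transposed semigroup $(S_t^\dagger)$ has the generator $\LL^\dagger+i[K_n,\cdot\,]$. For a unitary $U\in\B_n$ we have
\[
\tau(U^*S_t^\dagger U)=\tau(S_t(U^*)U)=1,\qquad\|S_t^\dagger U\|_2\le\|S_t^\dagger U\|_q\le1 .
\]
Hence $S_t^\dagger U=U$. Since the unitaries span $\B_n$, we get $\B_n\subset\D(\LL^\dagger)$ and $\LL^\dagger=-i[K_n,\cdot\,]$ on $\B_n$.
\end{proof}

\section{The construction of the chain}
Let $\Omega=\{0,1\}^\N\times\{0,1\}^\N$, equipped with the uniform product measure $\mathbb P$. We write its points as $\omega=(\xi,\eta)$ and call the $\xi_m$ and $\eta_n$ \emph{digits}. A \emph{cylinder function} is a function of finitely many digits. We denote by $\sigma_m$ the map which changes the digit $\xi_m$.

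\subsection{A family of Jacobi matrices}
Put $\lambda_n=4^n$ and
\[
v_n(\xi)=\chi_n\,\xi_{\lceil n/2\rceil},\qquad(\chi_1,\chi_2,\dots)=(1,2,2,1,\;1,2,2,1,\;\dots).
\]
Let $J_\xi$ be the closure in $\ell^2(\N)$ of the symmetric operator given on finitely supported sequences by
\[
(J_\xi f)(n)=\lambda_n\big(v_n(\xi)\lambda_nf(n)-\lambda_{n+1}f(n+1)-\lambda_{n-1}f(n-1)\big),\qquad f(0)=0 .
\]
The adjoint $J_\xi^*$ acts by the same formula on its maximal domain. Changing one digit changes $J_\xi$ by a finite rank operator, and so does not affect $\D(J_\xi)$.

Let $\mathcal Z_\xi$ be the two-dimensional space of sequences $y(n)=\psi(n)/\lambda_n$, $n\geq1$, where
\begin{equation}\label{eq:rec}
\psi(n+1)=v_n(\xi)\psi(n)-\psi(n-1)\quad(n\ge1),\qquad\psi(0),\psi(1)\in\C .
\end{equation}
Since $|\psi(n)|\le C3^n$, we have $y\in\ell^2(\N)$. Moreover $J_\xi^*y=\lambda_1\psi(0)e_1$, where $e_1$ is the first unit vector. The boundary form
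\[
\mathfrak b(y,y')=\langle y,J_\xi^*y'\rangle-\langle J_\xi^*y,y'\rangle
\]
vanishes if one of its arguments is in $\D(J_\xi)$. On $\mathcal Z_\xi$ it equals $\overline{\psi(1)}\psi'(0)-\overline{\psi(0)}\psi'(1)$, which is non-degenerate. Hence $\mathcal Z_\xi\cap\D(J_\xi)=\{0\}$. An eigenvector of $J_\xi^*$ is determined by its first entry, so both deficiency indices are at most one. Therefore they equal one, and
\begin{equation}\label{eq:max}
\D(J_\xi^*)=\D(J_\xi)\dotplus\mathcal Z_\xi .
\end{equation}

\begin{lemma}\label{lem:line}
Let $\kappa=\pm1$, and let $B\supset i\kappa J_\xi$ generate a contraction semigroup on $\ell^2(\N)$. Then $B\subset i\kappa J_\xi^*$, and
\[
\D(B)=\D(J_\xi)\dotplus\C\,(1-B)^{-1}e_1=\D(J_\xi)\dotplus\ell
\]
for a unique one-dimensional subspace $\ell\subset\mathcal Z_\xi$.
\end{lemma}
\begin{proof}
The inclusion follows from Lemma \ref{lem:proper}. The range of $1-i\kappa J_\xi$ is closed, and its orthogonal complement is spanned by an eigenvector of $J_\xi^*$. The first entry of this eigenvector is non-zero, so $e_1$ spans a complement of the range. As $1-B$ is a bijection from $\D(B)$ onto $\ell^2(\N)$, we get the first equality. The second follows from \eqref{eq:max}.
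\end{proof}

We call a family of lines $\ell(\omega)\subset\mathcal Z_\xi$ \emph{measurable} if the ratio $\psi(1)/\psi(0)\in\C\cup\{\infty\}$ which describes it is a measurable function of $\omega$.

\begin{lemma}\label{lem:noline}
There is no measurable family of lines $\ell(\omega)\subset\mathcal Z_\xi$ such that, for every $m$ and almost every $\omega$,
\[
\D(J_\xi)+\ell(\sigma_m\omega)=\D(J_\xi)+\ell(\omega).
\]
\end{lemma}
\begin{proof}
Suppose that such a family exists. Let $\psi$ be a solution of \eqref{eq:rec} corresponding to $\ell(\omega)$, and put $z_m(\omega)=\psi(2m+1)/\psi(2m)$ for $m\ge0$.

The digit $\xi_m$ only enters $v_{2m-1}$ and $v_{2m}$. So there is a solution $\psi'$ for $\sigma_m\omega$ which agrees with $\psi$ for $n\ge2m$. The corresponding elements of $\ell^2(\N)$ differ by an element of $\D(J_\xi)$. By \eqref{eq:max} and our assumption, $\psi'$ corresponds to $\ell(\sigma_m\omega)$. Hence
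\begin{equation}\label{eq:zinv}
z_m\circ\sigma_m=z_m\quad\text{almost everywhere.}
\end{equation}

Two steps of \eqref{eq:rec} give $z_m=z_{m-1}$ if $\xi_m=0$. If $\xi_m=1$, they give
\[
z_m=\frac{z_{m-1}-2}{z_{m-1}-1}\quad(m\text{ odd}),\qquad z_m=\frac{z_{m-1}-1}{2z_{m-1}-1}\quad(m\text{ even}).
\]
Let $\varrho=(1+\sqrt5)/2$. Both M\"obius maps interchange $\varrho^2$ and $\varrho^{-2}$. In the coordinate $\zeta=(z-\varrho^2)/(z-\varrho^{-2})$ they are therefore of the form $\zeta\mapsto c/\zeta$. Evaluation at $z=\infty$ gives $c=-\varrho^2$ and $c=-\varrho^6$, respectively. Thus the variables $t_m=\frac12\log_\varrho|\zeta(z_m)|-1\in[-\infty,\infty]$ satisfy
\begin{equation}\label{eq:t}
t_m=\begin{cases}t_{m-1}&\text{if }\xi_m=0,\\(-1)^m-t_{m-1}&\text{if }\xi_m=1.\end{cases}
\end{equation}
By \eqref{eq:zinv} and \eqref{eq:t}, the two numbers $t_{m-1}(\omega)$ and $t_{m-1}(\sigma_m\omega)$ are $t_m(\omega)$ and $(-1)^m-t_m(\omega)$, in some order. Moreover, $t_0$ is obtained from $t_{m-1}$ by a map $t\mapsto\pm t+c$ which only depends on $\xi_1,\dots,\xi_{m-1}$. Consequently $t_0\circ\sigma_m=-t_0$ where $t_0$ is infinite, and
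\begin{equation}\label{eq:jump}
|t_0\circ\sigma_m-t_0|=|2t_m-(-1)^m|=|2t_{m-1}-(-1)^m|
\end{equation}
where $t_0$ is finite.

The function $\arctan t_0$ can be approximated in $L^1(\Omega)$ by cylinder functions. Hence $\arctan t_0\circ\sigma_m\to\arctan t_0$ in probability as $m\to\infty$. It follows that $t_0$ is finite almost everywhere and that \eqref{eq:jump} tends to zero in probability. Using \eqref{eq:jump} for $m$ and for $m+1$, we see that both $2t_m-(-1)^m$ and $2t_m+(-1)^m$ tend to zero in probability. This is impossible.
\end{proof}

\subsection{Flavours and rotations}
The \emph{flavours} are the finite words $w$ in the letters $0,1$, including the empty word $o$. Let $\kk$ be the Hilbert space with orthonormal basis $(\e_w)$, and let $\kk_j=\operatorname{span}\{\e_w:|w|<j\}$. Then $\dim\kk_j<2^j$. We regard the unitary group $\mathrm U(\kk_j)$ as acting trivially on $\kk_j^\perp$.

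The one-particle space is $\h=\ell^2(\N)\otimes\kk=\ell^2(\N;\kk)$, with the product basis $(e_\alpha)$, $\alpha=(n,w)$. Let $\h_0$ be the linear span of this basis. An operator $g$ on $\kk$ acts on $\h$ as $1\otimes g$.

Let $\xi^w$ be the sequence obtained from $\xi$ by replacing its first $|w|$ digits with $w$. On $\h_0$ we define
\[
h_0(\xi)(f\otimes\e_w)=(J_{\xi^w}f)\otimes\e_w,\qquad\text{and we put}\qquad V_n(\xi)\e_w=v_n(\xi^w)\e_w .
\]
This choice has two consequences.
\begin{enumerate}
\item[(a)] If $n\ge2j-1$, then $V_n(\xi)$ is scalar on $\kk_j$, and therefore commutes with $\mathrm U(\kk_j)$.
\item[(b)] For every $\xi$ and $w$ there are infinitely many $w'$ with $\xi^{w'}=\xi^w$, namely all sufficiently long initial segments of $\xi^w$.
\end{enumerate}

For an ordered pair $(w,w')$ of distinct words, consider the three selfadjoint unitaries which act on $\operatorname{span}\{\e_w,\e_{w'}\}$ by
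\[
s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad s_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad s_3=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\]
and fix the other basis vectors. Let $\mathcal G$ be the countable set of all these operators. If $g\in\mathcal G$ belongs to the pair $(w,w')$, put $\Omega_g=\{\omega:\xi^w=\xi^{w'}\}$. This set depends on finitely many digits of $\xi$. On $\Omega_g$, the operator $g$ commutes with all $V_n(\xi)$.

Next, we define a sequence $g_1,g_2,\dots$ of unitaries on $\kk$. Choose $\hat g_j\in(\mathcal G\cup\{1\})\cap\mathrm U(\kk_j)$ such that every element of $\mathcal G$ occurs infinitely often. Put $\varepsilon_j=2^{-10j}$, and let $g^{(1)},\dots,g^{(r)}$, with $r=r(j)$, be an $\varepsilon_j$-net in $\mathrm U(\kk_j)$ for the operator norm. A \emph{trial} is the list
\[
g^{(1)},\dots,g^{(r)},\hat g_j ,
\]
and \emph{stage $j$} consists of $j2^r$ copies of this list. The sequence $(g_n)$ is obtained by writing down the stages $1,2,\dots$ one after the other. The index of the last entry of a trial is called a \emph{test index}. Every stage has at least two entries, so all indices of stage $j$ are at least $2j-1$. By (a), $g_n$ commutes with $V_{n'}(\xi)$ whenever $n'\ge n$.

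Now define
\[
G_1=1,\qquad G_{n+1}=g_n^{\eta_n}G_n,\qquad G(\eta)=\bigoplus_nG_n,\qquad h(\omega)=G(\eta)h_0(\xi)G(\eta)^*.
\]
The unitary $G(\eta)$ maps $\h_0$ onto itself. Since $G_n$ commutes with $V_n(\xi)$, we have
\begin{equation}\label{eq:h}
(h(\omega)f)(n)=\lambda_n^2V_n(\xi)f(n)-\lambda_n\lambda_{n+1}(g_n^{\eta_n})^*f(n+1)-\lambda_n\lambda_{n-1}g_{n-1}^{\eta_{n-1}}f(n-1),
\end{equation}
where the last term is absent for $n=1$.

Let $\nu_j(\eta)$ be the first test index $n$ of stage $j$ with $\|G_n-1\|\le\varepsilon_j$, and let $\nu_j=\infty$ if there is none. The event $\{\nu_j=n\}$ only depends on $\eta_1,\dots,\eta_{n-1}$. We claim that
\begin{equation}\label{eq:nu}
\mathbb P(\nu_j=\infty)\le(1-2^{-r})^{j2^r}\le e^{-j}.
\end{equation}
Indeed, condition on the digits preceding a given trial of stage $j$. If $n$ is the first index of this trial, then $G_n\in\mathrm U(\kk_j)$, so $\|g^{(l)}G_n-1\|\le\varepsilon_j$ for some $l$. With probability $2^{-r}$, the $l$-th of the next $r$ digits is the only non-zero one. In that case the required inequality holds at the test index.

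\subsection{The derivation}
Let $\mathfrak C$ be the infinite tensor product of one copy of $M_2$ for each digit. Its diagonal subalgebra is $C(\Omega)$. Put $\A=\mathfrak C\otimes\F$, and let $\Al$ be the $*$-algebra generated by these copies of $M_2$ and by the $a_\alpha$. We define
\begin{equation}\label{eq:ourdelta}
\delta(x)=i\sum_{\alpha,\beta}[\,h_{\alpha\beta}\otimes a_\alpha^*a_\beta,\;x\,],\qquad x\in\Al,
\end{equation}
where $h_{\alpha\beta}\in C(\Omega)$ are the matrix entries of $h(\omega)$.

\begin{lemma}\label{lem:chain}
The derivation \eqref{eq:ourdelta} is well defined. It is of the form \eqref{eq:delta} for a spin chain whose algebra of local observables is $\Al$.
\end{lemma}
\begin{proof}
Call the digits and the indices $\alpha$ \emph{sites}. By \eqref{eq:h}, each entry $h_{\alpha\beta}$ depends on at most one digit, and each row of $h$ has finitely many entries which are not identically zero. Each digit occurs in finitely many entries. For $\eta_n$ this holds because $g_n-1$ has finitely many non-zero entries. For $\xi_m$ it holds because only flavours with $|w|<m$ depend on $\xi_m$. Thus every non-zero term of \eqref{eq:ourdelta} involves at most three sites, and every site is involved in finitely many terms. The terms are even in the fermions, so the sum \eqref{eq:ourdelta} is finite.

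Choose finite sets $\emptyset=\Lambda_0\subsetneq\Lambda_1\subsetneq\dots$ exhausting the sites, such that all sites of a term meeting $\Lambda_k$ lie in $\Lambda_{k+1}$. Then each term lives on two consecutive shells $\Lambda_k\setminus\Lambda_{k-1}$ and $\Lambda_{k+1}\setminus\Lambda_k$. Enumerate the indices $\alpha$ shell by shell and apply the Jordan--Wigner transformation. It identifies $\A$ with $\bigotimes_kM_{d_k}$, where $d_k=2^{|\Lambda_k\setminus\Lambda_{k-1}|}$, and preserves the local observables. The operator $a_\alpha^*a_\beta$ then acts only on $\alpha$, $\beta$ and the indices between them. Hence each term still lives on two consecutive shells. We let $H_k$ be the sum of the terms whose first shell is the $k$-th one.
\end{proof}

Let $\mathcal N=L^2(\Omega;L^2(\mathcal M))$. This is the subspace of $L^2$ consisting of the elements which commute with all scalar cylinder functions. Let $\mathfrak D=\mathcal N\cap\Al$. Its elements are the cylinder functions whose values are polynomials in the $a_\alpha,a_\alpha^*$. The derivation $\delta$ annihilates scalar cylinder functions, and
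\begin{equation}\label{eq:lin}
\delta(a^*(F))=a^*(ihF)\qquad\text{for every cylinder function }F:\Omega\to\h_0 .
\end{equation}

For $g\in\mathcal G$ we define a unitary operator $\beta_g$ on $\mathcal N$ by
\[
(\beta_gx)(\omega)=\begin{cases}\theta_{G(\eta)gG(\eta)^*}(x(\omega))&\text{if }\omega\in\Omega_g,\\x(\omega)&\text{otherwise.}\end{cases}
\]
It maps $\mathfrak D$ into itself. The purpose of the digits $\eta$ is to make $\beta_g$ a limit of inner automorphisms which almost commute with $\delta$.

\begin{lemma}\label{lem:sym}
Let $g\in\mathcal G$, and let $j$ tend to infinity through the stages with $\hat g_j=g$. There are unitaries $U_j\in\Al$ such that $\Ad U_j$ maps $\mathcal N$ onto $\mathcal N$, $\|\delta(U_j)\|\to0$, and for every $x\in\mathfrak D$
\begin{equation}\label{eq:ptwise}
\|(U_jxU_j^*)(\omega)-(\beta_gx)(\omega)\|\to0\qquad\text{for almost every }\omega .
\end{equation}
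In particular, $\Ad U_j\to\beta_g$ strongly on $\mathcal N$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_j$ and $E_j=\Omega_g\cap\{\nu<\infty\}$. Let $\varphi:\Omega\to\Omega$ change the digit $\eta_\nu$ on $E_j$ and be the identity elsewhere. This map preserves $E_j$, $\nu$ and $G_1,\dots,G_\nu$. It is an involution which involves only finitely many digits. So there is a permutation matrix $W\in\mathfrak C\cap\Al$ with $W=W^*$ and $WfW=f\circ\varphi$ for $f\in C(\Omega)$.

For $\omega\in E_j$ put $k=G_\nu^*gG_\nu\in\mathrm U(\kk_j)$. Then $k=k^*$ and $\|k-g\|\le2\varepsilon_j$. Since $g_\nu=g$ and $g^2=1$, we have $G_n(\varphi\omega)=G_n(\omega)k$ for all $n>\nu$. Define
\[
u(\omega)=\bigoplus_{n\le\nu}G_nkG_n^*\;\oplus\;\bigoplus_{n>\nu}1\qquad(\omega\in E_j),
\]
and $u(\omega)=1$ for $\omega\notin E_j$. Then $u\circ\varphi=u$, and $G(\varphi\omega)=u(\omega)G(\omega)k$ on $E_j$. Hence the operator
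\[
D(\omega)=u(\omega)^*h(\varphi\omega)u(\omega)-h(\omega)
\]
vanishes off $E_j$, while on $E_j$
\[
D(\omega)=G(kh_0k-h_0)G^*=\bigoplus_n\lambda_n^2\,G_n(kV_nk-V_n)G_n^*.
\]
By (a), the summands with $n\ge2j-1$ are zero. Each of the others has rank less than $2^j$. Since $gV_ng=V_n$ on $\Omega_g$ and $\|V_n\|\le2$, we have $\|kV_nk-V_n\|\le8\varepsilon_j$. Therefore
\[
\|D(\omega)\|_{\mathrm{tr}}\le2j\cdot2^j\cdot16^{2j}\cdot8\varepsilon_j=16j\,2^{-j}.
\]

Let $U_j=W\,\Gamma(u)$, where $\Gamma(u)\in\mathfrak D$ is the cylinder function $\omega\mapsto\Gamma(u(\omega))$. Let $P$ be the projection onto the span of a sufficiently large finite set of basis vectors. Then $P$ commutes with all $u(\omega)$, and $\delta(U_j)=i[d\Gamma(PhP),U_j]$. Consequently
\[
U_j^*\delta(U_j)=i\big(U_j^*\,d\Gamma(PhP)\,U_j-d\Gamma(PhP)\big)=i\,d\Gamma(PDP),
\]
which gives $\|\delta(U_j)\|\le16j\,2^{-j}$.

For $x\in\mathcal N$ we have $(U_jxU_j^*)(\omega)=\theta_{u(\omega)}(x(\varphi\omega))$. Now let $x\in\mathfrak D$. As $\nu\ge2j-1$, we have $x\circ\varphi=x$ for large $j$. Off $\Omega_g$, the difference in \eqref{eq:ptwise} is zero. By \eqref{eq:nu} and the Borel--Cantelli lemma, almost every $\omega\in\Omega_g$ lies in $E_j$ for all large $j$. For such $\omega$ and for $f\in\h_0$,
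\[
\|u(\omega)f-G(\eta)gG(\eta)^*f\|\le2\varepsilon_j\|f\|
\]
once $j$ is large. This proves \eqref{eq:ptwise}, since $x(\omega)$ is a polynomial. The last claim follows from dominated convergence and the density of $\mathfrak D$ in $\mathcal N$.
\end{proof}

\section{The main result}
From now on, $\delta$ is the derivation \eqref{eq:ourdelta}. In the next two lemmas we assume that $X=\A$ or $X=L^p$ with $2<p\le\infty$, and that $(T_t)$ is a contraction semigroup on $X$ which extends $\kappa\delta$, where $\kappa=\pm1$.

The space $X\cap\mathcal N$ is $C(\Omega;\F)$, $L^p(\Omega;L^p(\mathcal M))$ or $L^\infty(\Omega)\,\overline\otimes\,\mathcal M$, according to the choice of $X$.

\begin{lemma}\label{lem:fibre}
The operator $T_t$ maps $X\cap\mathcal N$ into itself and commutes with multiplication by scalar cylinder functions. For $x\in X\cap\mathcal N$,
\begin{equation}\label{eq:fibre}
\|(T_tx)(\omega)\|_p\le\|x(\omega)\|_p\qquad\text{for almost every }\omega .
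\end{equation}
Moreover, $T_t\beta_gx=\beta_gT_tx$ for all $g\in\mathcal G$ and $x\in\mathfrak D$.
\end{lemma}
\begin{proof}
The first statement follows from Proposition \ref{prop:module} i). It gives $\|1_ET_tx\|_X\le\|1_Ex\|_X$ for all sets $E$ depending on finitely many digits. If $X=\A$, we obtain \eqref{eq:fibre} by shrinking $E$ to a point. If $X=L^p$, the identity $T_t(1_Ex)=1_ET_tx$ extends to all measurable $E$, by continuity for $p<\infty$ and by normality for $p=\infty$. This again gives \eqref{eq:fibre}.

Let $x\in\mathfrak D$, and let $U_j$ be as in Lemma \ref{lem:sym}. By Proposition \ref{prop:module} ii),
\[
\|T_t(U_jxU_j^*)-U_j(T_tx)U_j^*\|_2\le2t\|\delta(U_j)\|\,\|x\|\to0 .
\]
The term $U_j(T_tx)U_j^*$ converges to $\beta_gT_tx$ in $\mathcal N$. The term $T_t(U_jxU_j^*)$ converges to $T_t\beta_gx$ in $\mathcal N$, by \eqref{eq:ptwise}, \eqref{eq:fibre} and dominated convergence.
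\end{proof}

Let $\mathcal H=L^2(\Omega;\ell^2(\N))$. For $F\in\mathcal H$ and a flavour $w$, define $A_w(F)\in\mathcal N$ by
\[
A_w(F)(\omega)=a^*\big(G(\eta)(F(\omega)\otimes\e_w)\big).
\]
We abbreviate $A=A_o$. By \eqref{eq:norm}, $\|A(F)\|_2=2^{-1/2}\|F\|_{\mathcal H}$.

\begin{lemma}\label{lem:onep}
For every $t\ge0$ there is a measurable field of contractions $C_t(\omega)$ on $\ell^2(\N)$ such that
\[
T_tA(F)=A(C_tF)\qquad\text{for all }F\in\mathcal H\text{ with }A(F)\in X .
\]
\end{lemma}
\begin{proof}
Fix a finitely supported sequence $f$, regarded as a constant function on $\Omega$. Then $A_w(f)\in\mathfrak D$. Put
\[
x_w(\omega)=\theta_{G(\eta)}^{-1}\big((T_tA_w(f))(\omega)\big)\in L^2(\mathcal M).
\]
On $\Omega_g$ we have $\beta_gA_w(f)=\sum_{w'}g_{w'w}A_{w'}(f)$. Lemma \ref{lem:fibre} therefore shows that
\begin{equation}\label{eq:cov}
\theta_g(x_w(\omega))=\sum_{w'}g_{w'w}\,x_{w'}(\omega)\qquad\text{for almost every }\omega\in\Omega_g .
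\end{equation}
These are countably many relations. Fix an $\omega$ outside all the exceptional sets, and write $x=x_o(\omega)=\sum_Sc_S\gamma_S$.

Suppose that $S$ contains a generator of a flavour $w\ne o$. By (b), there are infinitely many $w'\ne o$ with $\xi^{w'}=\xi^w$ which do not occur in $S$. Let $g$ be the operator $s_1$ for the pair $(w,w')$. It fixes $\e_o$, so $\theta_gx=x$ by \eqref{eq:cov}. As $w'$ varies, the elements $\theta_g(\gamma_S)$ are, up to sign, infinitely many distinct basis vectors. The coefficients of $x$ at all of them have modulus $|c_S|$. Hence $c_S=0$, and $x$ only involves the flavour $o$.

Next, let $w$ be the one-letter word $\xi_1$, so that $\xi^w=\xi^o$. We use \eqref{eq:cov} for the operators $s_1,s_2,s_3$ of the pair $(o,w)$. The first gives $x_w(\omega)=\theta_{s_1}x$. The other two then give
\begin{equation}\label{eq:two}
\theta_{s_3}x=2^{-1/2}(x+\theta_{s_1}x),\qquad\theta_{s_2}x=i\,\theta_{s_1}x .
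\end{equation}
The automorphism $\theta_{s_3}$ sends each generator of flavour $o$ to $2^{-1/2}$ times the sum of itself and its copy of flavour $w$. We compare the coefficients of $\gamma_S$ in the first equation, for a set $S$ of generators of flavour $o$. This yields $2^{-|S|/2}c_S=2^{-1/2}c_S$ if $S\neq\emptyset$, and $c_\emptyset=\sqrt2\,c_\emptyset$. So only sets with $|S|=1$ occur, which means that
\[
x=a^*(f'\otimes\e_o)+a(f''\otimes\e_o)
\]
for some $f',f''\in\ell^2(\N)$. Since $s_2\e_o=i\e_w$ and $a(\cdot)$ is antilinear, the second equation in \eqref{eq:two} forces $f''=0$.

We have shown that $T_tA(f)=A(f')$ for a measurable function $f'$. By \eqref{eq:norm} and \eqref{eq:fibre}, $\|f'(\omega)\|\le\|f\|$ almost everywhere. Let $f$ run through the countable set of finitely supported sequences with entries in $\mathbb Q+i\mathbb Q$. We obtain contractions $C_t(\omega)$ with $f'(\omega)=C_t(\omega)f$. The asserted formula then holds for cylinder functions with values in this countable set. Any $F\in\mathcal H$ is an almost everywhere limit of such functions, so the general case follows from \eqref{eq:fibre}.
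\end{proof}

We can now combine these lemmas with the obstruction found in Lemma \ref{lem:noline}.

\begin{theorem}\label{thm:main}
There is a quantum spin chain with nearest-neighbour interaction whose derivation $\delta$ has the following properties.
\begin{enumerate}
\item[i)] No contraction semigroup on the UHF algebra $\A$ extends $\delta$.
\item[ii)] For $1\le p\le\infty$, there is a contraction semigroup on $L^p(R,\tau)$ which extends $\delta$ if and only if $p=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We take the chain of Lemma \ref{lem:chain}. Since $\tau\circ\delta=0$, the operator $\delta$ is skew-symmetric in $L^2$. So the case $p=2$ follows from Phillips' theorem. By Lemma \ref{lem:dual}, it remains to show that no contraction semigroup $(T_t)$ on $X=\A$ or on $X=L^p$, $2<p\le\infty$, extends $\kappa\delta$ for $\kappa=\pm1$. Suppose that there is one, and let $\LL$ be its generator.

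\emph{Step 1: the one-particle generator.}
By Lemma \ref{lem:onep}, the $C_t$ are contractions on $\mathcal H$. Applying the lemma twice shows that $C_tC_sF=C_{t+s}F$ for cylinder functions $F$ with finitely supported values, and hence for all $F\in\mathcal H$. For such cylinder functions, \eqref{eq:lin} and $hG=Gh_0$ give $\LL A(F)=A(i\kappa J_\xi F)$. It follows that $(C_t)$ is strongly continuous, and that its generator $\mathbf B$ satisfies $\mathbf BF=i\kappa J_\xi F$ for these $F$.

The resolvent $Q=(1-\mathbf B)^{-1}$ commutes with $L^\infty(\Omega)$. It is therefore given by a measurable field of operators $Q(\omega)$. Dissipativity of $\mathbf B$ means $\|2Q-1\|\le1$. Thus, for almost every $\omega$,
\[
\|2Q(\omega)-1\|\le1\qquad\text{and}\qquad Q(\omega)(1-i\kappa J_\xi)f=f\quad\text{for all }f\in\D(J_\xi).
\]
In particular, $Q(\omega)$ has dense range. A contraction and its adjoint have the same eigenvectors for the eigenvalue $-1$, so $\ker Q(\omega)=\ker Q(\omega)^*=\{0\}$. Hence $B(\omega)=1-Q(\omega)^{-1}$ is a dissipative extension of $i\kappa J_\xi$ with $1-B(\omega)$ surjective. So it generates a contraction semigroup.

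Put $y(\omega)=Q(\omega)e_1$. By Lemma \ref{lem:line},
\begin{equation}\label{eq:dom}
\ran Q(\omega)=\D(B(\omega))=\D(J_\xi)\dotplus\C\,y(\omega)=\D(J_\xi)\dotplus\ell(\omega)
\end{equation}
for a line $\ell(\omega)\subset\mathcal Z_\xi$.

This family of lines is measurable. Indeed, $\ell(\omega)$ is spanned by the component of $y(\omega)$ in $\mathcal Z_\xi$. The initial data of this component are determined by the two numbers $\mathfrak b(y(\omega),y')$, where $y'\in\mathcal Z_\xi$ has initial data $(1,0)$ or $(0,1)$. These numbers are measurable in $\omega$, because $i\kappa J_\xi^*y(\omega)=y(\omega)-e_1$.

\emph{Step 2: changing one digit.}
We have
\[
A(y)=\int_0^\infty e^{-t}\,T_tA(e_1)\,dt=(1-\LL)^{-1}A(e_1)\in\D(\LL).
\]
Let $\Sigma_m\in\Al$ be the Pauli matrix which flips the spin $\xi_m$. Since $G(\eta)$ does not depend on $\xi$, Proposition \ref{prop:module} ii) gives
\[
A(y\circ\sigma_m)=\Sigma_mA(y)\Sigma_m\in\D(\LL).
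\]
Therefore $\|T_tA(y\circ\sigma_m)-A(y\circ\sigma_m)\|_X=O(t)$ as $t\to0$. By Lemma \ref{lem:onep}, this implies
\[
\|C_t(y\circ\sigma_m)-y\circ\sigma_m\|_{\mathcal H}=O(t).
\]
For a semigroup on a Hilbert space, this estimate characterizes the domain of the generator \cite[Section II.5]{EN}. So $y\circ\sigma_m\in\ran Q$, and hence $y(\sigma_m\omega)\in\ran Q(\omega)$ for almost every $\omega$.

By \eqref{eq:dom}, we get $\D(B(\sigma_m\omega))\subset\D(B(\omega))$ almost everywhere. As $\sigma_m$ is a measure preserving involution, equality holds. The lines $\ell(\omega)$ thus have the property that is excluded by Lemma \ref{lem:noline}. This contradiction completes the proof.
\end{proof}

\begin{remark}
For a fixed value of $\omega$, the fermions alone do have a dynamics. It is obtained by second quantization from any selfadjoint extension of $h(\omega)$. The obstruction appears because the digits are quantum spins. The matrices $\Sigma_m$ must lie in the domain of the generator, and this prevents the boundary condition from being adapted to the individual digits.
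\end{remark}

\section{Applications of the main theorem}
We begin with the existence problem described in the introduction.

\begin{corollary}
The derivation $\delta$ of Theorem \ref{thm:main} is completely dissipative and satisfies $\tau\circ\delta=0$. No extension of $\delta$ generates a strongly continuous semigroup of positive maps on $\A$, or a weak$^*$ continuous semigroup of normal positive maps on $R$. In particular, on neither algebra does $\delta$ extend to the generator of a quantum dynamical semigroup, a semigroup of endomorphisms or a group of automorphisms.
\end{corollary}
\begin{proof}
Since $\delta(1)=0$, such a semigroup would be unital. Unital positive maps are contractions, so Theorem \ref{thm:main} applies.
\end{proof}

In practice, one tries to construct the dynamics from finite systems, with boundary terms that may be Hamiltonian or of Lindblad type. For our chain, every such scheme fails, and passing to a subsequence does not help.

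\begin{corollary}
Let $(T^{(k)}_t)$ be contraction semigroups on $\A$ whose generators satisfy $\Al\subset\D(\LL_k)$ and $\LL_kx\to\delta(x)$ in norm for all $x\in\Al$.
\begin{enumerate}
\item[i)] There are $t>0$ and $x\in\Al$ such that $T_t^{(k)}x$ does not converge in norm as $k\to\infty$.
\item[ii)] If the $T_t^{(k)}$ are unital, completely positive and trace preserving, then there are $t>0$ and $x\in\Al$ such that $T_t^{(k)}x$ does not converge in $L^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that we have convergence for all $t$ and $x$. Put $X=\A$ in case i) and $X=L^4$ in case ii). In case ii), the maps $T^{(k)}_t$ are contractions on $L^4$, and a bounded sequence in $\A$ which converges in $L^2$ also converges in $L^4$. So in both cases the $T^{(k)}_t$ converge strongly on $X$. The limits $T_t$ are contractions and form a semigroup. By dominated convergence,
\[
T_tx-x=\int_0^tT_s\delta(x)\,ds\qquad(x\in\Al).
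\]
Hence $(T_t)$ is strongly continuous and extends $\delta$, contrary to Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:bidual}
In \cite[Section IV]{Jorg04} it is stated that a densely defined, hermitian, completely dissipative map on a nuclear unital $C^*$-algebra which annihilates $1$ always extends to the generator of a weak$^*$ continuous semigroup of normal completely positive maps on the bidual. Consider a spin-$\frac12$ chain and the derivation $i\sum_k[\sigma^z_k,\cdot\,]$. Its closure generates a group $(\alpha_t)$ of product automorphisms, and $\Al$ is spanned by its eigenvectors. A semigroup of normal maps on $\A^{**}$ which extends it must therefore be $(\alpha_t^{**})$. Let $\phi$ be the pure product state with all spins pointing in the $x$-direction, and let $z\in\A^{**}$ be its central support. For small $t>0$, the states $\phi\circ\alpha_t$ and $\phi$ are disjoint. Thus $\phi(\alpha_t^{**}(z))=0$, whereas $\phi(z)=1$, so the semigroup is not weak$^*$ continuous.

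In this example a dynamics does exist on $\A$ and on $R$, and only the choice of the bidual is at fault. Theorem \ref{thm:main} shows that the existence statement cannot be saved by replacing the bidual with either of these algebras.
\end{remark}

\end{document}
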